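\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,enumerate}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\La}{\Lambda}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\1}{\mathbf 1}
\newcommand{\Pt}{\mathcal P_\theta}
\newcommand{\Gt}{\mathscr G_\theta}
\newcommand{\FF}{\mathscr F}
\newcommand{\Sp}{\mathscr S}
\newcommand{\HH}{\mathscr H}
\newcommand{\II}{\mathscr I}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
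\DeclareMathOperator{\Var}{Var}

\title[The de Bruijn identity for birth-and-death dynamics]{Birth-and-death dynamics in continuum:\\ the de Bruijn identity for arbitrary initial laws\\ and superstable interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the specific free energy of a reversible birth-and-death dynamics in $\R^d$ decreases exactly by the time integral of the specific Fisher information. Jahnel, K\"oppl, Steenbeck and Zass showed this for regular initial laws and for finite-range birth rates bounded from above and below. We allow every translation-invariant initial law, hard cores and interactions of infinite range. For superstable potentials such as the Lennard-Jones potential, whose birth rates are unbounded, we construct solutions of the forward equation and prove the identity for all tempered solutions. For bounded rates of finite range we deduce that every translation-invariant law is attracted to the Gibbs measures, and that in $d\ge2$ a finite excess free energy decays at least like $(\log t)^{-1/(d-1)}$ at every temperature.
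\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Gibbs point process describes a gas in thermal equilibrium. A natural way to drive a gas towards equilibrium is to remove particles at rate one and to insert them at a rate equal to the Boltzmann factor of their energy. The free energy per unit volume should then decrease at a speed given by a Fisher information. This relation is called the de Bruijn identity. We establish it with no regularity assumption on the initial law, for a class of interactions that contains the standard models of a classical gas.

\subsection{Infinite-volume dynamics and entropy dissipation}

Let $h(x,\eta)$ be the energy of a particle at $x$ in the configuration $\eta$, and let $b=\e^{-h}$. The dynamics has the formal generator
\[
(\mathscr Lf)(\eta)=\int_{\R^d}b(x,\eta)\big(f(\eta+\delta_x)-f(\eta)\big)\dd x+\sum_{x\in\eta}\big(f(\eta-\delta_x)-f(\eta)\big).
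\]
For bounded rates it can be constructed by thinning a Poisson process \cite{GK06}; see \cite{KKZ06} for an approach through correlation functions. For superstable potentials it was constructed in equilibrium in \cite{KL05}.

The use of the free energy as a Lyapunov function goes back to Holley \cite{Hol71} for lattice systems, where Handa \cite{Han96} identified the entropy production per site. In the continuum, the non-interacting case is treated in \cite{DHS24,HS25}. The closest work is that of Jahnel, K\"oppl, Steenbeck and Zass on finite-range rates bounded from above and away from zero. In \cite{JKSZ25} they prove a dissipation \emph{inequality} and the attractor property for initial laws of finite specific entropy. In \cite{JKSZ26} they prove the \emph{identity} and strict decrease for continuous rates and \emph{regular} initial laws, meaning that the local densities lie between constant multiples of $z_\La^{-N_\La}$ and $z_\La^{N_\La}$. This excludes, for instance, the empty configuration and every law with a hard core.

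More recently, Erbar, Huesmann and Stange \cite{EHS26} proved a de Bruijn identity in bounded domains. In infinite volume they obtain a gradient-flow structure and exponential decay for repulsive finite-range rates under a Dobrushin-type condition. The decay rates in \cite{DPP13,JKSZ26} also require high temperature, and \cite[Section~3]{JKSZ26} asks whether anything quantitative holds beyond that regime.

\subsection{Contributions of this work}

Our main result, Theorem~\ref{thm:main}, extends the main theorem of \cite{JKSZ26} in two directions. The initial law is an arbitrary translation-invariant point process. The interaction may be discontinuous, have a hard core or infinite range, or be a superstable pair potential with unbounded birth rates. In the last case we work with solutions of the forward equation, which we construct in Theorem~\ref{thm:exist}.

The proof in \cite{JKSZ26} builds versions of the local densities that are differentiable in time. We use only the forward equation. It makes the local densities absolutely continuous in time, and it splits the derivative of their entropy into three relative entropies, each monotone in the volume. The same computation applies when particles are born at a ``wrong'' rate. This gives the attractor property for initial laws of infinite entropy (Theorem~\ref{thm:attr}). Combined with a defective logarithmic Sobolev inequality, the identity yields a decay rate at all temperatures, including phase coexistence (Theorem~\ref{thm:rate}). This answers the question of \cite{JKSZ26} mentioned above.

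\subsection{Outline of the paper}

Section~\ref{sec:setting} contains the setting and the results, and Section~\ref{sec:outlook} lists what remains open. In Section~\ref{sec:strategy} we reduce the identity and its consequences to a few propositions. After the preparations of Section~\ref{sec:forward}, we prove the balance equations in Section~\ref{sec:balance}. Section~\ref{sec:exist} treats existence and limit points, Section~\ref{sec:finite} strict decrease, and Section~\ref{sec:decay} the logarithmic Sobolev inequality.

\section{Setting and main results}\label{sec:setting}

Unless stated otherwise, $c,C>0$ are constants that depend only on $d$ and the interaction. They may change from line to line.

\subsection{Point-process formalism}

Let $\Omega$ be the space of simple, locally finite configurations in $\R^d$, viewed as sets or as counting measures, and let $\Omega_f$ be the finite ones. We write $\eta_\La=\eta\cap\La$ and $N_\La(\eta)=|\eta_\La|$. The shift $y\mapsto y-x$ is $\theta_x$, the closed ball of radius $r$ about the origin is $B_r$, and $\La_n=[-n/2,n/2)^d$. A function is \emph{local} if it depends only on $\eta_\La$ for some bounded $\La$. Let $\Lc$ be the set of bounded measurable local functions, and put $D_xf(\eta)=f(\eta+\delta_x)-f(\eta)$.

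The Poisson process of intensity one is $\pi$. The measure $\lambda$ on $\Omega_f$ equals $\dd x_1\cdots\dd x_m/m!$ on $m$-point configurations. The restriction to $\La$ of a measure $P$ on $\Omega$ is $P_\La$. Let $\Pt$ be the set of translation-invariant probability measures on $\Omega$. The reduced Palm measure $\mu^!$ of $\mu\in\Pt$ is defined by
\[
\mu\Big[\sum_{x\in\eta}g\big(x,\theta_x(\eta-\delta_x)\big)\Big]=\int\mu^![g(x,\cdot)]\dd x,\qquad g\ge0.
\]
Its total mass is the intensity $\rho(\mu)$.

For $u,v\ge0$ let $K(u|v)=u\log(u/v)-u+v$, with $K(0|v)=v$ and $K(u|0)=\infty$ for $u>0$. This function is jointly convex and homogeneous, and
\begin{equation}\label{eq:K}
(\sqrt u-\sqrt v)^2\le K(u|v),\qquad su\le K(u|v)+(\e^s-1)v\quad(s\in\R).
\end{equation}
For finite measures $P,Q$ with densities $p,q$ with respect to a common measure, the relative entropy $I(P|Q)\in[0,\infty]$ is the integral of $K(p|q)$. We put $I_\La(P|Q)=I(P_\La|Q_\La)$. It is standard that $I_\La$ increases to $I$ as $\La\uparrow\R^d$. Hence
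\begin{equation}\label{eq:mono}
I(P|Q)\ \ge\ \frac1{|\La_n|}\int_{\La_n}I_{\La_n-x}(P|Q)\dd x\ \xrightarrow[n\to\infty]{}\ I(P|Q).
\end{equation}

The specific entropy $\Sp(\mu)=\lim_n|\La_n|^{-1}I_{\La_n}(\mu|\pi)$ of $\mu\in\Pt$ exists and equals the supremum of $|\La|^{-1}I_\La(\mu|\pi)$ over cubes. Its sublevel sets are sequentially compact in the topology $\tau_\Lc$ generated by the local functions with $|f|\le C(1+N_\La)$ for some $C$ and bounded $\La$; see \cite[Proposition~2.6]{GZ93}.

\subsection{Gibbs point processes}

An interaction consists of measurable maps $H,h\colon\Omega_f\to(-\infty,\infty]$, with $H$ translation invariant, $H(\emptyset)=0$, $h(\emptyset)<\infty$, and
\[
H(\eta+\delta_x)=H(\eta)+h(x,\eta)\quad(x\notin\eta),\qquad h(x,\eta):=h(\theta_x\eta).
\]
Activity and temperature are absorbed into $H$. A configuration is \emph{admissible} if all its finite subsets have finite energy.

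We fix constants $R\ge1$ and $c_0,C_0>0$, a non-increasing $a\colon[0,\infty)\to[0,\infty)$ with $\int a(|y|)\dd y<\infty$, and a bounded, even, measurable $\psi\colon\R^d\to[0,\infty)$. Put
\[
\Psi(\eta)=\sum_{y\in\eta}\psi(y),\qquad H_\psi(\eta)=\sum_{\{x,y\}\subset\eta}\psi(x-y),\qquad z=\e^{C_0}.
\]
Throughout the paper we assume the following for all $\xi\subset\eta\in\Omega_f$.
\begin{enumerate}[(H1)]
\item \emph{Summable tails:} $h(\eta)-a(|y|)\le h(\eta+\delta_y)\le h(\eta)+a(|y|)$ for $|y|>R$.
\item \emph{Lower regularity:} $-C_0-\Psi(\xi)\le h(\xi)\le h(\eta)+C_0+\Psi(\eta)$.
\item \emph{Stability:} $H(\eta)\ge c_0H_\psi(\eta)-C_0|\eta|$.
\end{enumerate}
On $\Omega_a=\{\eta\colon\sum_{y\in\eta}a(|y|)<\infty\}$ we define $h(\eta)=\lim_{\La\uparrow\R^d}h(\eta_\La)$, and off $\Omega_a$ we set $h=\infty$. Then (H2) holds on all of $\Omega$. If $\rho(\mu)<\infty$, then $\mu$ and $\mu^!$ are carried by $\Omega_a$, because $\sum_ya((|y|-1)_+)$ has finite $\mu$-mean. The birth rate is $b=\e^{-h}$.

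We speak of \emph{finite range} if $a=0$, and of \emph{bounded rates} if $\psi=0$. In the latter case $b\le z$, and (H3) follows from (H2).

\begin{remark}\label{rem:ex}
The following interactions, and sums of them, satisfy (H1)--(H3).
\begin{enumerate}[(a)]
\item Every bounded $h$ of finite range, with $\psi=a=0$. This is the class of \cite{JKSZ25}, and it contains that of \cite{JKSZ26}.
\item Pair interactions $h(\eta)=h(\emptyset)+\sum_{y\in\eta}\varphi(y)$, with $\varphi$ even, bounded below, and $|\varphi(y)|\le a(|y|)$ for $|y|>R$, if $\varphi\ge0$ or $\varphi$ has a hard core. Here $\psi=0$. In the hard-core case $\sum_y\varphi_-(y)$ is at most some $C_*$ on admissible configurations, and we replace it by its minimum with $C_*$. This changes $h$ only on inadmissible configurations.
\item Pair interactions with the same bounds on $\varphi$ that are superstable \cite{Rue70}, that is, $H\ge c\sum_{i\in\mathbb Z^d}N_{\La_1+i}^2-CN_{\R^d}$. Here $\psi=\varphi_-$, and (H3) holds because $H_\psi\le C\sum_iN^2_{\La_1+i}$. The Lennard-Jones potential in $\R^3$ is an example.
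\end{enumerate}
\end{remark}

We call $\mu\in\Pt$ \emph{tempered} if $\mu^![1+\Psi]<\infty$. For bounded rates this just means finite intensity. The set $\Gt$ of Gibbs measures consists of the tempered $\nu$ that satisfy the GNZ equation $\nu^!=b\nu$, which is equivalent to the DLR equations \cite{NZ79}. The \emph{free energy} of a tempered $\mu$ is
\[
\FF(\mu)=\Sp(\mu)+\HH(\mu),\qquad\HH(\mu)=\lim_n|\La_n|^{-1}\mu[H(\eta_{\La_n})].
\]
The limit exists by Lemma~\ref{lem:limit}. If $\mu$ is not tempered we put $\FF(\mu)=\infty$; by (H3), its entropy or its energy density is then infinite. The \emph{specific relative entropy} is $\II(\mu|\nu)=\liminf_n|\La_n|^{-1}I_{\La_n}(\mu|\nu)$.

\subsection{Dynamics}

For bounded rates we use the graphical construction of \cite{GK06}. Proposals $(x,s,u,r)$ form a Poisson process on $\R^d\times(0,\infty)\times[0,z]\times(0,\infty)$ with intensity $\dd x\dd s\dd u\,\e^{-r}\dd r$. A proposal creates a particle at $x$ at time $s$, with lifespan $r$, if $u\le b(x,X_{s-})$. The initial particles have independent standard exponential lifespans. By (H1),
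\begin{equation}\label{eq:lip}
|b(\eta)-b(\eta')|\le z\sum_{y\in\eta\triangle\eta'}\bar a(y),\qquad\bar a=\1_{B_R}+a(|\cdot|)\in L^1.
\end{equation}
So the Picard iteration of \cite[Theorem~2.13]{GK06} converges from every initial configuration: if $d_k(t)$ is the supremum over $x$ of the mean difference of two successive birth rates, then $d_{k+1}(t)\le z\|\bar a\|_1\int_0^td_k$. The same bound gives uniqueness. We write $\mu T_t$ for the law of $X_t$ when $X_0\sim\mu$.

For general interactions we use the forward equation.

\begin{definition}\label{def:sol}
A measurable family $(\mu_t)_{t\ge0}$ in $\Pt$ is a (tempered) \emph{solution} if, for all $t\ge0$ and $f\in\Lc$,
\[
\sup_{s\le t}\mu_s^![1+\Psi]<\infty,\qquad\int_0^t\mu_s[b]\dd s<\infty,\qquad\mu_t[f]=\mu_0[f]+\int_0^t\mu_s[\mathscr Lf]\dd s.
\]
\end{definition}

If the rates are bounded and $\rho(\mu)<\infty$, then $(\mu T_t)$ is a solution. Indeed, births have compensator $b(x,X_s)\dd x\dd s$, particles die at rate one, and $\rho(\mu T_t)\le\rho(\mu)+z$.

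\subsection{Main results}

The \emph{specific Fisher information} of $\mu\in\Pt$ is
\[
\sigma(\mu)=I(\mu^!\,|\,b\mu)+I(b\mu\,|\,\mu^!)
\]
if $\rho(\mu)$ and $\mu[b]$ are finite, and $\infty$ otherwise. We denote the first summand by $\sigma_+(\mu)$. A tempered $\mu$ is Gibbs exactly when $\sigma(\mu)=0$. The quantity $\xi^\mu(s)$ of \cite{JKSZ26} is $\sigma(\mu T_s)$. Lemma~\ref{lem:fisher} identifies $\sigma$ with the thermodynamic limit of the modified Fisher information used there.

\begin{theorem}[de Bruijn identity]\label{thm:main}
Assume \textup{(H1)--(H3)}.
\begin{enumerate}[(i)]
\item Every solution satisfies, in $(-\infty,\infty]$,
\[
\FF(\mu_0)=\FF(\mu_t)+\int_0^t\sigma(\mu_s)\dd s,\qquad t\ge0.
\]
\item Let the rates be bounded and let $\nu\in\Gt$. For \emph{every} $\mu\in\Pt$ we have, in $[0,\infty]$,
\[
\II(\mu|\nu)=\II(\mu T_t|\nu)+\int_0^t\sigma(\mu T_s)\dd s,\qquad t\ge0.
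\]
\item In the setting of (ii), suppose that the range is finite, or that $h$ is a pair interaction on admissible configurations. Then, for each $t\ge0$, $\sigma(\mu T_t)=0$ if and only if $\mu\in\Gt$. In particular, $t\mapsto\II(\mu T_t|\nu)$ is strictly decreasing whenever $\mu\notin\Gt$ and $\II(\mu|\nu)<\infty$.
\end{enumerate}
\end{theorem}

Part (i) applies to every initial law of finite free energy, even when the rates are unbounded.

\begin{theorem}[Existence]\label{thm:exist}
For every $\mu\in\Pt$ with $\FF(\mu)<\infty$ there is a solution with $\mu_0=\mu$.
\end{theorem}

We say that $(\mu_t)$ is \emph{attracted to} $\Gt$ if every sequence $t_k\to\infty$ has a subsequence along which $\mu_{t_k}[f]\to\nu[f]$ for some $\nu\in\Gt$ and all $f\in\Lc$. All weak limit points are then Gibbs measures.

\begin{theorem}[Attractor property]\label{thm:attr}
\leavevmode
\begin{enumerate}[(i)]
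\item Every solution with $\FF(\mu_0)<\infty$ is attracted to $\Gt$.
\item Let the rates be bounded and $\mu\in\Pt$. If the range is finite, or if $\rho(\mu)<\infty$, then $(\mu T_t)$ is attracted to $\Gt$.
\end{enumerate}
\end{theorem}

Part (ii) does not follow from (i). For a randomly shifted lattice, for example, $\FF(\mu T_t)=\infty$ at all times by Lemma~\ref{lem:forward}(c).

\begin{theorem}[Decay at all temperatures]\label{thm:rate}
Let the rates be bounded and of finite range, and let $\nu\in\Gt$. There are $c,C,t_0>0$ such that, for all $\mu\in\Pt$ and $t\ge t_0$,
\[
\II(\mu T_t|\nu)\le\e^{-\sqrt t}\,\II(\mu|\nu)+
\begin{cases}C(\log t)^{-1/(d-1)},&d\ge2,\\ Ct^{-c},&d=1.\end{cases}
\]
\end{theorem}

\section{Outlook}\label{sec:outlook}

We do not settle the following questions.
\begin{itemize}
\item For unbounded rates, Theorem~\ref{thm:exist} produces time marginals and not a Markov process, and we do not prove uniqueness. The identity holds for each solution.
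\item We do not exclude that a Gibbs measure is reached in finite time when the rates are unbounded, or for many-body interactions of infinite range. In those cases Theorem~\ref{thm:main}(i) gives strict decrease of a finite free energy only until $\Gt$ is hit.
\item We do not know whether the rate in Theorem~\ref{thm:rate} is optimal over the whole class when $d\ge2$. For particular models one expects much faster decay.
\end{itemize}

\section{Proof strategy}\label{sec:strategy}

\subsection{The de Bruijn identity}

It is useful to allow birth rates other than $b$. For a finite measure $P$ on $\Omega$ and a local function $f$, write
\[
\langle P,f\rangle=\int P\big[(D_xf)\circ\theta_{-x}\big]\dd x.
\]
Then $\mu[\mathscr Lf]=\langle b\mu,f\rangle-\langle\mu^!,f\rangle$ for $\mu\in\Pt$.

\begin{definition}
A \emph{flow} is a measurable family $(\mu_t,\beta_t)_{t\ge0}$, with $\mu_t\in\Pt$ and functions $0\le\beta_t\le zb$ on $\Omega$, that satisfies the two finiteness conditions of Definition~\ref{def:sol} and
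\begin{equation}\label{eq:flow}
\mu_t[f]+\int_0^t\langle\mu_s^!,f\rangle\dd s=\mu_0[f]+\int_0^t\langle\beta_s\mu_s,f\rangle\dd s,\qquad f\in\Lc,\ t\ge0.
\end{equation}
\end{definition}

Solutions are the flows with $\beta_t=b$. We treat entropy and energy separately.

\begin{proposition}[Balance equations]\label{prop:balance}
Every flow satisfies
\begin{align}
\Sp(\mu_0)+\int_0^tI(\beta_s\mu_s|\mu_s)\dd s&=\Sp(\mu_t)+\int_0^t\big(I(\mu_s^!|\mu_s)+I(\beta_s\mu_s|\mu_s^!)\big)\dd s,\label{eq:entropy}\\
\HH(\mu_0)+\int_0^t\mu_s[\beta_sh]\dd s&=\HH(\mu_t)+\int_0^t\mu_s^![h]\dd s.\label{eq:energy}
\end{align}
No term equals $-\infty$, and the integrals on the left are finite.
\end{proposition}

\begin{corollary}\label{cor:balance}
Every flow satisfies
\begin{equation}\label{eq:free}
\FF(\mu_0)+\int_0^tI(\beta_s\mu_s|b\mu_s)\dd s=\FF(\mu_t)+\int_0^t\big(\sigma_+(\mu_s)+I(\beta_s\mu_s|\mu_s^!)\big)\dd s.
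\end{equation}
\end{corollary}

\begin{proof}
We have the pointwise identity
\begin{equation}\label{eq:tilt}
K(u|bv)=K(u|v)+uh+(b-1)v,\qquad u\ge0,\ v>0,
\end{equation}
with $0\cdot\infty=0$. Hence $I(P|b\mu)=I(P|\mu)+P[h]+\mu[b]-1$ whenever $P[1+\Psi]$ and $\mu[b]$ are finite. If $P\not\ll\mu$, both sides are infinite. Add \eqref{eq:entropy} and \eqref{eq:energy}, add $\int_0^t(\mu_s[b]-1)\dd s$ to both sides, and use this formula with $P=\beta_s\mu_s$ and $P=\mu_s^!$.
\end{proof}

The passage from $\FF$ to $\II$ is a form of the Gibbs variational principle. It is well known for finite range, and we include a proof that covers our class.

\begin{proposition}\label{prop:ident}
For bounded rates and $\nu\in\Gt$, we have $\FF(\nu)<\infty$ and $\II(\mu|\nu)=\FF(\mu)-\FF(\nu)$ for all $\mu\in\Pt$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
Part (i) is \eqref{eq:free} with $\beta_s=b$. If $\rho(\mu)<\infty$, part (ii) follows from Proposition~\ref{prop:ident}. If $\rho(\mu)=\infty$, the surviving initial particles give $\rho(\mu T_t)=\infty$, and both sides are infinite.
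\end{proof}

\subsection{Strict decrease}

\begin{proposition}\label{prop:finite}
Under the assumptions of Theorem~\ref{thm:main}(iii), if $\mu T_t\in\Gt$ for some $t>0$, then $\mu=\mu T_t$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
If $\sigma(\mu T_t)=0$, then $\mu T_t\in\Gt$, so $\mu\in\Gt$ by Proposition~\ref{prop:finite}. Conversely, let $\mu\in\Gt$. Part (ii) with $\nu=\mu$ gives $(\mu T_s)^!=b\,\mu T_s$ for almost every $s$. Then \eqref{eq:flow} gives $\mu T_t=\mu$ for all $t$. Strict decrease now follows from (ii).
\end{proof}

\subsection{Long-time behavior}

\begin{proposition}\label{prop:limitpoints}
Consider a flow with $\sup_t\FF(\mu_t)<\infty$ and
\[
\int_t^{t+1}\big(\sigma_+(\mu_s)+I(\beta_s\mu_s|b\mu_s)\big)\dd s\xrightarrow[t\to\infty]{}0.
\]
Then $(\mu_t)$ is attracted to $\Gt$.
\end{proposition}

\begin{proposition}[Defective logarithmic Sobolev inequality]\label{prop:lsi}
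Let the rates be bounded and of finite range, and let $\nu\in\Gt$. There is $C$ such that, for all real $n\ge2$ and all $\mu\in\Pt$ with $\II(\mu|\nu)<\infty$,
\[
\II(\mu|\nu)\le\frac Cn+A_n\,\sigma_+(\mu),\qquad A_n=\exp\big(C(n^{d-1}+\log n)\big).
\]
\end{proposition}

For a flow with $\FF(\mu_0)<\infty$ in this setting, \eqref{eq:free} shows that $u(t)=\II(\mu_t|\nu)$ is locally absolutely continuous and that $u'\le-(u-C/n)/A_n+I(\beta_t\mu_t|b\mu_t)$ almost everywhere. Gr\"onwall's lemma gives, for $s\le t$,
\begin{equation}\label{eq:gronwall}
u(t)\le\frac Cn+\e^{-(t-s)/A_n}u(s)+A_n\sup_{r\ge s}I(\beta_r\mu_r|b\mu_r).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We may assume $\II(\mu|\nu)<\infty$. Apply \eqref{eq:gronwall} with $\beta=b$, $s=0$, and $n$ chosen so that $A_n=\sqrt t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attr}]
(i) The free energy is bounded below, by \eqref{eq:coercive2} below. So Theorem~\ref{thm:main}(i) gives $\int_0^\infty\sigma(\mu_s)\dd s<\infty$, and Proposition~\ref{prop:limitpoints} applies. Starting from $\delta_\emptyset$, which has $\FF(\delta_\emptyset)=1$, we also see that $\Gt\ne\emptyset$.

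(ii) As in \cite{JKSZ26}, write $X_t=\omega_t+Y_t$, where $\omega_t$ consists of the surviving initial particles. Let $\tilde\mu_t$ be the law of $Y_t$, and put $\beta_t(\eta)=\E[b(X_t)\,|\,Y_t=\eta]$. Then $\rho(\tilde\mu_t)\le z$, and $\beta_t\le zb$ by (H2). Particles of $Y$ are born at rate $b(x,X_t)$ and die at rate one, and the law of $(X_t,Y_t)$ is translation invariant. Hence $(\tilde\mu_t,\beta_t)$ is a flow started from $\delta_\emptyset$. Since $K(u|v)\le C|u-v|$ for $u\le zv$, \eqref{eq:lip} gives
\[
I(\beta_t\tilde\mu_t|b\tilde\mu_t)\le C\,\E|b(X_t)-b(Y_t)|\le C\,\E\Big[1\wedge\sum_{y\in\omega_t}\bar a(y)\Big]=:p(t).
\]

If $\rho(\mu)<\infty$, then $p(t)\le C\rho(\mu)\e^{-t}$. By \eqref{eq:free}, $\FF(\tilde\mu_t)$ is bounded and $\int_0^\infty\sigma_+(\tilde\mu_s)\dd s<\infty$.

If the range is finite, then $p(t)=C\,\mathbb P(\omega_t\cap B_R\ne\emptyset)\to0$. In \eqref{eq:gronwall} let $t\to\infty$, then $s\to\infty$, then $n\to\infty$. This gives $\II(\tilde\mu_t|\nu)\to0$, and \eqref{eq:free} then gives $\int_t^{t+1}\sigma_+(\tilde\mu_s)\dd s\to0$.

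In both cases $(\tilde\mu_t)$ is attracted to $\Gt$ by Proposition~\ref{prop:limitpoints}. On any bounded set, $X_t$ and $Y_t$ agree with probability tending to one, so the same holds for $(\mu T_t)$.
\end{proof}

\section{The forward equation}\label{sec:forward}

Let $\eta^\prec$ be the set of points of $\eta$ that precede the origin in lexicographic order. For $\mu\in\Pt$ and bounded $\La$, adding the points of $\eta_\La$ in this order gives
\begin{equation}\label{eq:order}
\mu[H(\eta_\La)]=\int_\La\mu^![h(\eta^\prec_{\La-x})]\dd x,\qquad\mu[H_\psi(\eta_\La)]=\frac12\int_\La\mu^![\Psi(\eta_{\La-x})]\dd x,
\end{equation}
where $\mu$ is tempered in the first formula. In particular, $|\La_n|^{-1}\mu[H_\psi(\eta_{\La_n})]$ is at most $\frac12\mu^![\Psi]$ and converges to it.

\begin{lemma}\label{lem:limit}
Let $P$ be a measure carried by $\Omega_a$ with $P[1+\Psi]<\infty$. Then
\[
P[h+C_0+\Psi]\ \ge\ \frac1{|\La_n|}\int_{\La_n}P[h(\eta_{\La_n-x})]\dd x\ \xrightarrow[n\to\infty]{}\ P[h]\in(-\infty,\infty].
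\]
In particular, $\HH(\mu)=\mu^![h(\eta^\prec)]$ for tempered $\mu$.
\end{lemma}

\begin{proof}
Substitute $x=nv$ with $v\in\La_1$. For interior $v$, $h(\eta_{\La_n-nv})\to h(\eta)$. By (H2), the integrand lies between $-C_0-\Psi$ and $h+C_0+\Psi$. Use dominated convergence if $P[h]<\infty$, and Fatou's lemma otherwise. For the last claim use \eqref{eq:order} and the image of $\mu^!$ under $\eta\mapsto\eta^\prec$.
\end{proof}

For a probability measure $P$ on configurations in $\La$, the entropy inequality gives $sP[N_\La]\le I(P|\pi_\La)+(\e^s-1)|\La|$ for $s>0$. With (H3) we obtain, whenever $P[N_\La]<\infty$,
\begin{equation}\label{eq:coercive}
I(P|\pi_\La)+P[H]\ge c\big(I(P|\pi_\La)+P[N_\La+H_\psi]\big)-C|\La|,
\end{equation}
and therefore
\begin{equation}\label{eq:coercive2}
\FF(\mu)\ge c\big(\Sp(\mu)+\mu^![1+\Psi]\big)-C.
\end{equation}

\begin{lemma}\label{lem:forward}
Let $(\mu_t,\beta_t)$ be a flow and let $\La$ be bounded.
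\begin{enumerate}[(a)]
\item Equation \eqref{eq:flow} holds in $[0,\infty]$ for every increasing local $f\colon\Omega\to[0,\infty]$, with $D_xf:=0$ on $\{f=\infty\}$.
\item Let $w\ge0$ be a finite measurable function on $m$-point configurations in $\La$, and $f_w(\eta)=\sum_{\xi\subset\eta_\La,\,|\xi|=m}w(\xi)$. Then $\mu_t[f_w]\ge\e^{-m(t-s)}\mu_s[f_w]$ for $s\le t$.
\item The relation $(\mu_t)_\La\ll\pi_\La$ holds either for all $t$ or for no $t$.
\item For every $t$, $\int_0^t\mu_s\big[\beta_s(1+\Psi+|h|+\log_+\beta_s)\big]\dd s<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply \eqref{eq:flow} to $f\wedge k$, and note that $0\le D_x(f\wedge k)\uparrow D_xf$ as $k\to\infty$.

(b) Write $f=f_w$ and $d_x=f(\eta)-f(\eta-\delta_x)$. Then $0\le d_x\le f(\eta)$ and $\sum_{x\in\eta}d_x=mf(\eta)$. If $f(\eta)>k$, then $(k-f(\eta)+d_x)_+\le kd_x/f(\eta)$. So in all cases
\[
\sum_{x\in\eta}\big((f\wedge k)(\eta)-(f\wedge k)(\eta-\delta_x)\big)\le m\,(f\wedge k)(\eta).
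\]
The birth term is non-negative, so $\frac{\mathrm d}{\mathrm dt}\mu_t[f\wedge k]\ge-m\,\mu_t[f\wedge k]$ almost everywhere. Integrate and let $k\to\infty$.

(c) Suppose $(\mu_0)_\La$ charges a $\pi_\La$-null set $A$ of $m$-point configurations. By (b) with $w=\1_A$, we have $\mu_t[f_w]>0=\pi[f_w]$ for all $t$.

Suppose instead that $(\mu_0)_\La\ll\pi_\La$, and let $\pi_\La(A)=0$. Define
\[
A'=\big\{\eta\colon\pi_\La(\{\zeta\colon\xi+\zeta\in A\})>0\text{ for some }\xi\subset\eta\big\}.
\]
This set is increasing, and it contains $A$ because $\pi_\La(\{\emptyset\})>0$. By Fubini's theorem it is $\pi_\La$-null, and $\eta\notin A'$ implies $\eta+\delta_x\notin A'$ for almost every $x$. So the birth term in \eqref{eq:flow} vanishes for $f(\eta)=\1_{A'}(\eta_\La)$, while the death term is non-negative. Hence $(\mu_t)_\La(A)\le(\mu_0)_\La(A')=0$.

(d) Apply (a) to $H_\psi(\eta_\La)$ and use \eqref{eq:order}. This gives
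\[
\int_0^t\int_\La\mu_s[\beta_s\Psi(\eta_{\La-x})]\dd x\dd s\le(1+t)|\La|\sup_{s\le t}\mu_s^![\Psi].
\]
Divide by $|\La|$ and use Fatou's lemma along $\La_n$ to get $\int_0^t\mu_s[\beta_s\Psi]\dd s<\infty$. The other terms are controlled by $h_-\le C_0+\Psi$, $\log_+\beta_s\le2C_0+\Psi$ and $\beta_sh_+\le z\e^{-h}h_+\le z$.
\end{proof}

\section{Entropy dissipation}\label{sec:balance}

\subsection{The entropy balance}

\begin{proof}[Proof of \eqref{eq:entropy}]
The integral on the left is finite by Lemma~\ref{lem:forward}(d). We prove, for $\La=\La_n$ and in $[0,\infty]$, that
\begin{multline}\label{eq:local}
I_\La(\mu_0|\pi)+\int_0^t\!\!\int_\La I_{\La-x}(\beta_s\mu_s|\mu_s)\dd x\dd s\\
=I_\La(\mu_t|\pi)+\int_0^t\!\!\int_\La\big(I_{\La-x}(\mu_s^!|\mu_s)+I_{\La-x}(\beta_s\mu_s|\mu_s^!)\big)\dd x\dd s.
\end{multline}
Dividing by $|\La|$ then gives \eqref{eq:entropy}, because by \eqref{eq:mono} and Fatou's lemma each term converges to its counterpart.

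If $(\mu_0)_\La\not\ll\pi_\La$, both sides of \eqref{eq:local} are infinite by Lemma~\ref{lem:forward}(c). Otherwise each $(\mu_s)_\La$ has a density $f_s$.

\emph{Step 1: the equation for the density.} Consider the images of $\mu_s$, $\beta_s\mu_s$ and $\mu_s^!$ under $\eta\mapsto(\theta_{-x}\eta)_\La$, for $x\in\La$. The first has density $f_s$. The second has a density $p_s(x,\cdot)$, which vanishes where $f_s$ does. By the Mecke formula, the third has density $q_s(x,\eta)=f_s(\eta+\delta_x)$ for almost every $x$. We choose jointly measurable versions. With $j_s=p_s-q_s$, put
\[
g_s(\eta)=\sum_{x\in\eta}j_s(x,\eta-\delta_x)-\int_\La j_s(x,\eta)\dd x.
\]
Then $\int_0^t\pi_\La[|g_s|]\dd s<\infty$, and the Mecke formula gives
\begin{equation}\label{eq:parts}
\pi_\La[\phi\,g_s]=\int_\La\pi_\La[j_s(x,\cdot)D_x\phi]\dd x\qquad\text{for bounded }\phi.
\end{equation}
Thus \eqref{eq:flow} says that $f_t=f_0+\int_0^tg_s\dd s$ in $L^1(\pi_\La)$. We use this formula to define the versions $f_t$. Then $t\mapsto f_t(\eta)$ is absolutely continuous and non-negative for almost every $\eta$.

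\emph{Step 2: a truncated chain rule.} Let $\ell_k(u)=(\log u\vee-k)\wedge k$ and $\Phi_k(u)=\int_1^u\ell_k$. Then $\Phi_k$ is Lipschitz and $C^1$, and $0\le\Phi_k\uparrow K(\cdot|1)$. The chain rule and \eqref{eq:parts} give
\begin{equation}\label{eq:trunc}
\pi_\La[\Phi_k(f_0)]=\pi_\La[\Phi_k(f_t)]+\int_0^t\!\!\int_\La\pi_\La[W_k]\dd x\dd s,\quad W_k=(q_s-p_s)\big(\ell_k(q_s)-\ell_k(f_s)\big).
\end{equation}

\emph{Step 3: removing the truncation.} For $p,q,f>0$,
\[
(q-p)\log(q/f)=K(q|f)+K(p|q)-K(p|f).
\]
Let $W$ be the right-hand side evaluated at $(p_s,q_s,f_s)$. Then $W_k\to W$ pointwise. This also holds when some of the three numbers vanish, since $f_s=0$ forces $p_s=0$.

The sign of $W_k$ cannot flip as $k$ grows, and $|W_k|$ is non-decreasing in $k$. So $(W_k)_\pm\uparrow W_\pm$. Moreover $W_-\le K(p_s|f_s)$, whose integral is the finite integral on the left of \eqref{eq:local}. We may therefore apply monotone convergence to every term of \eqref{eq:trunc}. The integrals of $K(q_s|f_s)$ and $K(p_s|q_s)$ are the two on the right of \eqref{eq:local}, which proves that identity.
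\end{proof}

\subsection{The energy balance}

\begin{proof}[Proof of \eqref{eq:energy}]
The integral on the left is finite by Lemma~\ref{lem:forward}(d). Let $\La=\La_n$. We claim that, in $(-\infty,\infty]$,
\begin{multline}\label{eq:locen}
\mu_0[H(\eta_\La)]+\int_0^t\!\!\int_\La\mu_s[\beta_sh(\eta_{\La-x})]\dd x\dd s\\
=\mu_t[H(\eta_\La)]+\int_0^t\!\!\int_\La\mu_s^![h(\eta_{\La-x})]\dd x\dd s.
\end{multline}
Put $g(\eta)=C_0N_\La(\eta)+H_\psi(\eta_\La)$ and $f(\eta)=H(\eta_\La)+g(\eta)$. By (H2) both functions are non-negative and increasing, so Lemma~\ref{lem:forward}(a) applies to them. For $g$ all four terms are finite. For $f$ the birth term is finite, by (H2) and Lemma~\ref{lem:forward}(d).

Suppose $\mu_0[f]<\infty$. Then $\mu_s[f]<\infty$ for all $s$, so the convention on $\{f=\infty\}$ plays no role, and all terms are finite. Subtracting the equation for $g$ from that for $f$ gives \eqref{eq:locen}.

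Suppose $\mu_0[f]=\infty$. Then $\mu_t[f]$ or the death term for $f$ is infinite. The latter is at most the last integral in \eqref{eq:locen} plus the finite death term for $g$. So both sides of \eqref{eq:locen} are $+\infty$.

Now divide \eqref{eq:locen} by $|\La|$ and apply Lemma~\ref{lem:limit} to $P=\int_0^t\beta_s\mu_s\dd s$ and $P=\int_0^t\mu_s^!\dd s$.
\end{proof}

\subsection{Free energy and specific relative entropy}

For finite $\xi$ and a configuration $\omega$ disjoint from it, put
\[
H(\xi|\omega)=\sum_{x\in\xi}h\big(x,\{y\in\xi\colon y\prec x\}+\omega\big).
\]
For bounded rates, (H2) gives $H(\xi|\omega)\ge H(\xi)-C_0|\xi|$ and $H(\xi|\omega)\ge-C_0|\xi|$. Iterating the GNZ equation shows that $\nu\in\Gt$ has the correlation function
\begin{equation}\label{eq:ruelle}
k^\nu(\xi)=\int\e^{-H(\xi|\omega)}\nu(\mathrm d\omega)\le z^{|\xi|}\,\1\{H(\xi)<\infty\}.
\end{equation}
In the same way, for bounded $A$ we have $\nu(N_A=0\,|\,\eta_{A^c})\ge\e^{-z|A|}$, and the correlation function of $\nu^A=\nu(\,\cdot\,|N_A=0)$ is at most $z^{|\xi|}$. For $\La=\La_n$ we write $\La^\pm=\La_{n\pm2R}$.

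\begin{proof}[Proof of Proposition~\ref{prop:ident}]
If $\rho(\mu)=\infty$, both sides are infinite, because $N_\La$ has exponential moments under $\nu$. So let $\rho(\mu)<\infty$ and $\La=\La_n$. By the DLR equations, the $\pi_\La$-density of $\nu_\La$ vanishes on inadmissible $\xi$, and otherwise equals $c_\La\e^{-H(\xi)+w(\xi)}$, where
\[
c_\La=\e^{|\La|}\nu(N_\La=0),\qquad w(\xi)=\log\int\e^{H(\xi)-H(\xi|\omega)}\nu^\La(\mathrm d\omega).
\]
Note that $|\log c_\La|\le(1+z)|\La|$. Set $w=0$ on inadmissible configurations. We show that $\mu_\La[|w|]=o(|\La|)$.

Let $\varepsilon(x)=\int_{\La^c}a(|x-y|)\dd y$, so that $\int_\La\varepsilon=o(|\La|)$. Restrict the integral defining $w$ to $\{N_{\La^+}=0\}$, and use (H1) and Jensen's inequality. This gives
\[
w(\xi)\ge-z|\La^+\setminus\La|-z\sum_{x\in\xi}\varepsilon(x).
\]

For the upper bound, fix $M$. Call $x\in\xi$ \emph{good} if $x\in\La^-$ and at most $M$ other points of $\xi$ lie within distance $1$ of $x$. Let $n_{\rm bad}$ be the number of remaining points. The function $g(y)=\sum_{x\text{ good}}a(|x-y|)$ is bounded by a constant depending only on $M$ and $a$. By (H1) and (H2),
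\[
H(\xi)-H(\xi|\omega)\le C_0n_{\rm bad}+\sum_{y\in\omega}g(y).
\]
The bound on the correlation function of $\nu^\La$ now yields
\[
w(\xi)\le C_0n_{\rm bad}+z\int_{\La^c}(\e^g-1)\le C_0n_{\rm bad}+C_M\sum_{x\in\xi}\varepsilon(x).
\]
Since $\mu_\La[n_{\rm bad}]\le\rho(\mu)|\La\setminus\La^-|+|\La|\,\mu^!(N_{B_1}>M)$, letting $n\to\infty$ and then $M\to\infty$ gives $\mu_\La[|w|]=o(|\La|)$. Therefore
\[
I_\La(\mu|\nu)=I_\La(\mu|\pi)+\mu[H(\eta_\La)]-\log c_\La+o(|\La|).
\]
Taking $\mu=\nu$ shows that $|\La|^{-1}\log c_\La\to\FF(\nu)$ and that this limit is finite. The claim follows.
\end{proof}

\subsection{Thermodynamic limit of the Fisher information}

The following lemma is shown in \cite{JKSZ26} for strictly positive local densities.

\begin{lemma}\label{lem:fisher}
Let $h$ be bounded and of finite range, and let $\nu\in\Gt$. Let $\mu\in\Pt$ have finite intensity and local densities $g_\La=\mathrm d\mu_\La/\mathrm d\nu_\La$. Then
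\[
\frac1{|\La_n|}\int_{\La_n}\nu_{\La_n}\big[b(x,\cdot)\,D_xg_{\La_n}\,D_x\log g_{\La_n}\big]\dd x\xrightarrow[n\to\infty]{}\sigma(\mu).
\]
\end{lemma}

\begin{proof}
Let $\La=\La_n$, $f=\mathrm d\mu_\La/\mathrm d\pi_\La$ and $J(u,v)=K(u|v)+K(v|u)$. For $P\in\{\mu,\nu\}$ put $b^P=P[b(x,\cdot)\,|\,\eta_\La]$. With respect to $\dd x\otimes\pi_\La$, the integrand in the statement is $(b/b^\nu)\,J(f(\cdot+\delta_x),b^\nu f)$. By \eqref{eq:mono}, the integral of $J(f(\cdot+\delta_x),b^\mu f)$ divided by $|\La|$ tends to $\sigma(\mu)$, even if $x$ is restricted to $\La^-$.

For $x\in\La^-$ the two integrands coincide. For other $x$, the ratios of $b,b^\mu,b^\nu$ are bounded, and $J(u,v')\le C(J(u,v)+u+v)$ when $v'/v$ is bounded above and below. So $\La\setminus\La^-$ contributes between $0$ and $Cn^{d-1}(\sigma(\mu)+\rho(\mu)+1)$.
\end{proof}

\section{Existence of solutions and limit points}\label{sec:exist}

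The map $u\mapsto\e^{-u}\wedge M$ is $M$-Lipschitz. So (H1) gives, for $L\ge R$ and $\mu\in\Pt$ of finite intensity,
\begin{equation}\label{eq:quasi}
\mu\big[\,|b\wedge M-b(\eta_{B_L})\wedge M|\,\big]\le M\rho(\mu)\int_{|y|>L}a(|y|)\dd y.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
In this proof constants may depend on $\mu$. We use the entropy compactness method that is familiar from the construction of Gibbs measures \cite{GZ93,Der19}.

\emph{Step 1: finite volume.} Let $\La=\La_n$, and let $\gamma$ be the probability measure proportional to $\e^{-H}\pi_\La$. By (H3) it exists, and $N_\La$ has exponential moments under it. Consider the minimal jump process on configurations in $\La$ with birth rate $b(x,\eta)$, $x\in\La$, and death rate one. Its total jump rates are finite, since $\psi$ is bounded, and they satisfy detailed balance with respect to $\gamma$. So $\gamma$ is sub-invariant, and the mean number of jumps up to time $t$, starting from $\gamma$, is at most $2t\gamma[N_\La]<\infty$. Hence there is no explosion from $\gamma$-almost every point, and $\gamma$ is invariant.

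By Lemma~\ref{lem:limit}, $I_\La(\mu|\pi)+\mu[H(\eta_\La)]\le C|\La|$. In particular $\mu_\La\ll\gamma$. Let $P_t^n$ be the law at time $t$ of the process started from $\mu_\La$. Since $I(P_t^n|\gamma)\le I(\mu_\La|\gamma)$, \eqref{eq:coercive} gives
\begin{equation}\label{eq:apriori}
I(P_t^n|\pi_\La)+P_t^n[N_\La+H_\psi]\le C|\La|\qquad\text{for all }t.
\end{equation}
The mean numbers of deaths and births in $[0,t]$ are therefore finite, and Dynkin's formula holds for bounded functions. By truncation, as in Lemma~\ref{lem:forward}(a), it holds for $N_\La+H_\psi$. This yields
\begin{equation}\label{eq:births}
\int_0^t\!\!\int_\La P_s^n\big[b(x,\eta)(1+\Psi(\theta_x\eta))\big]\dd x\dd s\le C(1+t)|\La|.
\end{equation}

\emph{Step 2: compactness.} Run independent copies of this process in the cubes $\La+ni$, $i\in\mathbb Z^d$, and translate everything by an independent vector uniform in $\La$. Let $X_t^n$ be the resulting configuration and $\mu_t^n\in\Pt$ its law. Let $V$ be the shifted cube containing the origin, and put $b_t^n=b((X_t^n)_V)$. For $f\in\Lc$,
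\begin{equation}\label{eq:approx}
\mu_t^n[f]+\int_0^t\langle(\mu_s^n)^!,f\rangle\dd s=\mu_0^n[f]+\int_0^t\!\!\int\E\big[b_s^n\,(D_xf)(\theta_{-x}X_s^n)\big]\dd x\dd s.
\end{equation}
By convexity of relative entropy and \eqref{eq:apriori}, $\Sp(\mu_t^n)$ and $\rho(\mu_t^n)$ are bounded uniformly in $n$ and $t$. By (H2) and \eqref{eq:births},
\begin{equation}\label{eq:ui}
\int_0^t\E[(b_s^n-M)_+]\dd s\le\frac{C(1+t)}{\log M},\qquad M>1.
\end{equation}
So the functions $t\mapsto\mu_t^n[f]$ are locally equicontinuous. Choose a subsequence that converges in $\tau_\Lc$ at all rational times. By equicontinuity and compactness, $\mu_t^n\to\mu_t$ in $\tau_\Lc$ for every $t$, and $t\mapsto\mu_t[f]$ is continuous.

A fixed bounded set lies in $V$ with probability tending to one. Hence $\mu_0=\mu$. For the same reason, \eqref{eq:apriori} gives $\mu_t[H_\psi(\eta_\Delta)\wedge k]\le C|\Delta|$ for all cubes $\Delta$ and all $k$. Thus $\sup_t\mu_t^![1+\Psi]<\infty$.

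\emph{Step 3: passing to the limit.} The death term in \eqref{eq:approx} converges by the definition of $\tau_\Lc$ and dominated convergence. On $\{V\supset B_L\}$, the estimate \eqref{eq:quasi} also holds with $b_s^n$ in place of $b$. Therefore $\E[(b_s^n\wedge M)g(X_s^n)]\to\mu_s[(b\wedge M)g]$ for $g\in\Lc$. By \eqref{eq:births}, $\int_0^t\mu_s[b]\dd s<\infty$, and by \eqref{eq:ui} we may let $M\to\infty$. So $(\mu_t)$ is a solution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limitpoints}]
By \eqref{eq:coercive2}, $\Sp(\mu_t)$ and $\mu_t^![1+\Psi]$ are bounded. Given $t_k\to\infty$, we may thus assume $\mu_{t_k}\to\nu$ in $\tau_\Lc$. Truncating $H_\psi(\eta_\Delta)$ as above shows that $\nu$ is tempered.

By \eqref{eq:K} and the Cauchy--Schwarz inequality, the total variation norm satisfies
\[
\|P-Q\|\le I(P|Q)+2\sqrt{I(P|Q)\min\{P(\Omega),Q(\Omega)\}}.
\]
This gives first $\int_t^{t+1}\|\mu_s^!-b\mu_s\|\dd s\to0$. So $\int_t^{t+1}\mu_s[b]\dd s$ is bounded, and then $\int_t^{t+1}\|\beta_s\mu_s-b\mu_s\|\dd s\to0$ as well. Choose $s_k\in[t_k,t_k+1]$ such that $m_k=\mu_{s_k}$ satisfies $\|m_k^!-bm_k\|\to0$. By \eqref{eq:flow}, $m_k[f]-\mu_{t_k}[f]\to0$ for $f\in\Lc$. By compactness, $m_k\to\nu$ in $\tau_\Lc$. Moreover, for $M>1$,
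\[
m_k[b\,\1_{\{b>M\}}]\le m_k^!(b>M)+o(1)\le\frac{m_k^![C_0+\Psi]}{\log M}+o(1).
\]
Together with \eqref{eq:quasi}, this gives $m_k[bg]\to\nu[bg]$ for $g\in\Lc$. Also $m_k^![g]\to\nu^![g]$. Hence $\nu^!=b\nu$.
\end{proof}

\section{Gibbs measures are not reached in finite time}\label{sec:finite}

In \cite{JKSZ26} this is proved for bounded finite-range $h$ by a series expansion in time, after moment bounds have been transferred backwards using the surviving particles. We keep that idea, but replace the expansion by Ovsyannikov's method for the correlation hierarchy. That method was applied to Glauber dynamics in \cite{FKK13}.

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $\mu_s=\mu T_s$ and $\nu=\mu_t\in\Gt$. Since $\rho(\nu)\ge\e^{-t}\rho(\mu)$, the family $(\mu_s)$ is a solution. Put $\alpha=C_0+t$. By Lemma~\ref{lem:forward}(b) and \eqref{eq:ruelle}, each $\mu_s$ with $s\le t$ has a correlation function
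\begin{equation}\label{eq:kbound}
0\le k_s(\xi)\le\e^{\alpha|\xi|}\,\1\{H(\xi)<\infty\}.
\end{equation}

Let $D_\zeta b(x,\xi)=\sum_{\zeta'\subset\zeta}(-1)^{|\zeta\setminus\zeta'|}b(x,\xi+\zeta')$. For finite range, $|D_\zeta b(x,\xi)|\le z2^{|\zeta|}\1\{\zeta\subset x+B_R\}$. For a pair interaction and admissible $\xi+\zeta$, we have $D_\zeta b(x,\xi)=b(x,\xi)\prod_{y\in\zeta}(\e^{-\varphi(y-x)}-1)$, and $\e^{-\varphi}-1$ is integrable. In both cases
\[
M:=1+\sup_{x,\xi}\int\e^{(\alpha+1)|\zeta|}\,|D_\zeta b(x,\xi)|\,\1\{H(\xi+\zeta)<\infty\}\,\lambda(\mathrm d\zeta)<\infty.
\]
For finite $\xi\subset\eta$, M\"obius inversion gives $b(x,\eta)=\sum_\zeta D_\zeta b(x,\xi)$, where the sum runs over finite $\zeta\subset\eta\setminus\xi$. This is immediate for finite $\eta$. It extends to $\mu_s$-typical $\eta$, because the series converges absolutely by \eqref{eq:kbound}.

Apply Lemma~\ref{lem:forward}(a) to $f_w$ with bounded $w$, and insert this expansion in the birth term. We obtain, for $s\le s'\le t$ and $\lambda$-almost everywhere, $k_{s'}-k_s=\int_s^{s'}\mathcal Ak_r\dd r$, where
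\[
(\mathcal Ak)(\xi)=-|\xi|k(\xi)+\sum_{x\in\xi}\int D_\zeta b(x,\xi-\delta_x)\,k(\xi-\delta_x+\zeta)\,\lambda(\mathrm d\zeta).
\]
The constant family $\nu$ is a solution, so $\mathcal Ak^\nu=0$. Thus $v_s=k_s-k^\nu$ satisfies $v_s=-\int_s^t\mathcal Av_r\dd r$.

Put $\|v\|_\kappa=\operatorname{ess\,sup}_\xi\e^{-\kappa|\xi|}|v(\xi)|$. Then $\|v_s\|_\alpha\le1$ for all $s\le t$. Since $m\e^{-\epsilon m}\le1/(\e\epsilon)$, every $v$ that vanishes on inadmissible configurations satisfies
\[
\|\mathcal Av\|_{\kappa+\epsilon}\le\frac M{\e\epsilon}\|v\|_\kappa,\qquad\alpha\le\kappa<\kappa+\epsilon\le\alpha+1.
\]
Induction on $j\le n$ with $\epsilon=1/n$ gives $\|v_s\|_{\alpha+j/n}\le(Mn(t-s)/\e)^j/j!$. For $j=n$ this yields $\|v_s\|_{\alpha+1}\le(M(t-s))^n$. Hence $v_s=0$ when $t-s<1/M$.

The constant $M$ does not depend on $s\in[0,t]$, so finitely many repetitions give $k_0=k^\nu$. Correlation functions bounded as in \eqref{eq:kbound} determine the law, so $\mu=\nu$.
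\end{proof}

\section{Quantitative decay}\label{sec:decay}

In this section the rates are bounded and of finite range. Let $\La$ be a half-open box and $\omega$ an admissible configuration outside it. The finite-volume Gibbs measure is
\[
\gamma=\gamma_\La^\omega=(Z_\La^\omega)^{-1}\e^{-H(\cdot|\omega)}\pi_\La.
\]
Writing $b_x=b(x,\cdot+\omega)$, we define
\[
\Ec(g)=\int_\La\gamma\big[b_x(D_xg)^2\big]\dd x,\qquad\Dc(f)=\int_\La\gamma\big[b_xK\big(f(\cdot+\delta_x)\,|\,f\big)\big]\dd x.
\]
By \eqref{eq:K}, $\Ec(\sqrt f)\le\Dc(f)$. If $f\gamma=p\,\pi_\La$, then
\begin{equation}\label{eq:Dp}
\Dc(f)=\int_\La\pi_\La\big[K\big(p(\cdot+\delta_x)\,|\,b_xp\big)\big]\dd x.
\end{equation}

\subsection{A spectral gap of surface order}

The next lemma adapts the recursion over overlapping blocks known from lattice systems \cite{Mar99}. It was used in the continuum, at high temperature, in \cite{BCC02}. Here the blocks are decoupled by emptying their overlap.

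\begin{lemma}\label{lem:gap}
Let $\La$ be a cube of side $n=R(1+2^j)$, $j\in\{0,1,\dots\}$. Then $\Var_\gamma(g)\le c_n\Ec(g)$ for all admissible $\omega$ and all $g\in L^2(\gamma)$, where $c_n=\exp(C(n^{d-1}+\log n))$.
\end{lemma}

\begin{proof}
Let $c(\La)$ be the best constant for the box $\La$, uniformly in $\omega$.

\emph{A bound of volume order.} For $\eta=\{x_1,\dots,x_N\}$ put $d_k=g(\{x_1,\dots,x_k\})-g(\{x_1,\dots,x_{k-1}\})$. By the Cauchy--Schwarz inequality,
\[
(g(\eta)-g(\emptyset))^2\le\sum_{k=1}^N2^{N-k+1}d_k^2.
\]
Integrate against $\e^{-H(\eta|\omega)}\dd x_1\cdots\dd x_N/N!$ and sum over $N$, using
\[
\e^{-H(\eta|\omega)}\le z^{N-k}\e^{-H(\{x_1,\dots,x_k\}|\omega)},\qquad N!\ge(k-1)!\,(N-k)!.
\]
This gives $c(\La)\le2\sum_{m\ge0}(2z|\La|)^m/m!=2\e^{2z|\La|}$, which settles $j=0$.

\emph{Two blocks.} Write a box $\La$ as the union of two boxes $V_1,V_2$ that overlap in a slab $S$ of width $R$, and put $\epsilon=\e^{-z|S|}$. Let $U_i=\eta_{\La\setminus V_i}$. Given $U_1$, the slab is empty with probability at least $\epsilon$. On that event $U_2$ has the conditional law $\gamma^\omega_{\La\setminus V_2}$, which does not depend on $U_1$. So the joint law of $(U_1,U_2)$ is at least $\epsilon$ times the product of the law of $U_1$ and $\gamma^\omega_{\La\setminus V_2}$.

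For $g_i=\gamma[g\,|\,U_i]$ it follows that $\gamma[(g_1-g_2)^2]\ge\epsilon\Var_\gamma(g_1)$. Also $\gamma[(g-g_i)^2]\le c(V_i)\Ec(g)$, by consistency of the finite-volume Gibbs measures. Therefore
\[
\Var_\gamma(g)=\gamma[(g-g_1)^2]+\Var_\gamma(g_1)\le\frac5\epsilon\max_ic(V_i)\,\Ec(g).
\]

\emph{Recursion.} Splitting symmetrically, once in each coordinate direction, reduces a cube of side $R(1+2^j)$ to cubes of side $R(1+2^{j-1})$. The cost is at most a factor $5^d\exp(dzR^d(1+2^j)^{d-1})$. Multiplying these factors proves the lemma.
\end{proof}

\subsection{From variance to entropy}

We use Wu's inequality \cite[Theorem~1.1]{Wu00}: every probability density $p$ with respect to $\pi_\La$ satisfies
\[
\pi_\La[p\log p]\le\int_\La\pi_\La\big[K\big(p(\cdot+\delta_x)\,|\,p\big)\big]\dd x.
\]
The case where $p$ has zeros follows by adding a small constant to $p$.

\begin{lemma}\label{lem:box}
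In the setting of Lemma~\ref{lem:gap}, every probability density $f$ with respect to $\gamma$ satisfies
\[
\gamma[f\log f]\le C+C|\La|c_n\Dc(f).
\]
\end{lemma}

\begin{proof}
We may assume $\Dc(f)<\infty$.

\emph{Step 1: a defect of volume order.} Let $P=f\gamma=p\,\pi_\La$. By \eqref{eq:K}, \eqref{eq:Dp} and the Mecke formula, $C_0P[N_\La]\le\Dc(f)+z^2|\La|$. By (H2),
\[
P[H(\cdot|\omega)]\le\int_\La\pi_\La\big[p(\eta+\delta_x)\,h(x,\eta+\omega)\big]\dd x+C_0P[N_\La].
\]
Also $\log Z_\La^\omega\le z|\La|$. Add these bounds to Wu's inequality and use \eqref{eq:tilt}. We get $\gamma[f\log f]\le2\Dc(f)+C|\La|$. By homogeneity, every integrable $g\ge0$ satisfies
\begin{equation}\label{eq:crude}
\gamma[g\log g]\le\gamma[g]\log\gamma[g]+2\Dc(g)+C|\La|\gamma[g].
\end{equation}

\emph{Step 2: reducing the defect.} Let $\epsilon=1/|\La|\le1$, $\chi(u)=(u-4)_++\epsilon$ and $g=\chi(f)$. We have $0\le\chi'\le1$ and $0\le\mathrm d\log\chi(u)/\mathrm d\log u\le4/\epsilon$. Hence
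\[
K(\chi(u)|\chi(v))=\int_v^u\chi'(s)\log\frac{\chi(s)}{\chi(v)}\dd s\le\frac4\epsilon\int_v^u\log\frac sv\dd s=\frac4\epsilon K(u|v),
\]
and so $\Dc(g)\le4|\La|\Dc(f)$.

Since $\gamma[\sqrt f]\le1$, we have $(f-4)_+\le4(\sqrt f-\gamma[\sqrt f])^2$. Lemma~\ref{lem:gap} then gives $\gamma[g]\le\epsilon+4c_n\Dc(f)$. Also $\gamma[g]\le2$. Now \eqref{eq:crude} yields $\gamma[g\log g]\le C+C|\La|c_n\Dc(f)$. Finally, $f\le g+4$ implies $f\log f\le2g\log g+C$.
\end{proof}

\subsection{The defective logarithmic Sobolev inequality}

A related logarithmic Sobolev-type inequality for shift-invariant measures on lattices appears in \cite{Aus26}.

\begin{proof}[Proof of Proposition~\ref{prop:lsi}]
After adjusting $C$, it suffices to treat $n=R(1+2^j)$ with $j\ge1$. By Proposition~\ref{prop:ident}, $\FF(\mu)<\infty$. So $\mu$ has local densities and is carried by admissible configurations.

\emph{Boundary effects.} Let $V$ be a cube of side $n$, and let $V^-$ be the concentric cube of side $n-2R$. Restricting to configurations in $V^-$ gives $Z_V^\omega\ge\e^{-|V\setminus V^-|}Z_{V^-}^\emptyset$. Since $I(\nu_{V^-}|\gamma_{V^-}^\emptyset)\ge0$,
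\[
-\log Z_{V^-}^\emptyset\le I_{V^-}(\nu|\pi)+\nu[H(\eta_{V^-})].
\]
In the first formula of \eqref{eq:order}, applied to $\nu$ and $V^-$, the integrand equals $\HH(\nu)$ when $x+B_R\subset V^-$. Otherwise it is at most $\HH(\nu)+C_0\rho(\nu)$, by (H2). Since $\rho(\nu)\le z$, we obtain
\begin{equation}\label{eq:Z}
-\log Z_V^\omega\le n^d\FF(\nu)+Cn^{d-1}.
\end{equation}
The same reasoning, with (H2) used in the other direction, gives
\begin{equation}\label{eq:Hlow}
\mu[H(\eta_V|\eta_{V^c})]=\int_V\mu^!\big[h\big(\eta^\prec\cup\eta_{(V-x)^c}\big)\big]\dd x\ge n^d\HH(\mu)-C\rho(\mu)n^{d-1}.
\end{equation}

\emph{Tiling.} Tile $\Delta=\La_{kn}$ by $k^d$ cubes $V_i$ of side $n$, and let $\Delta^+=\La_{kn+2R}$. Let $P_i^\omega=f_i^\omega\gamma_{V_i}^\omega$ be the conditional law under $\mu$ of $\eta_{V_i}$, given $\eta_{\Delta^+\setminus V_i}=\omega$. By the chain rule and convexity of relative entropy,
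\begin{equation}\label{eq:chain}
I_\Delta(\mu|\pi)\le\sum_i\mu\big[I(P_i^\omega|\pi_{V_i})\big].
\end{equation}
For $x\in\Delta$, the function $b(x,\cdot)$ depends only on $\eta_{\Delta^+}$. So \eqref{eq:Dp} and the homogeneity of $K$ give
\[
\mu[\Dc(f_i^\omega)]=\int_{V_i}I_{\Delta^+-x}(\mu^!|b\mu)\dd x\le n^d\sigma_+(\mu).
\]
We have
\[
I(P_i^\omega|\pi_{V_i})+P_i^\omega[H(\cdot|\omega)]=I(P_i^\omega|\gamma_{V_i}^\omega)-\log Z_{V_i}^\omega.
\]
Average over $\omega$ and use Lemma~\ref{lem:box}, \eqref{eq:Z} and \eqref{eq:Hlow}. This gives
\[
\mu\big[I(P_i^\omega|\pi_{V_i})\big]+n^d\HH(\mu)\le n^d\FF(\nu)+C(1+\rho(\mu))n^{d-1}+Cn^{2d}c_n\sigma_+(\mu).
\]
Insert this in \eqref{eq:chain}, divide by $|\Delta|$ and let $k\to\infty$. We find
\[
\FF(\mu)-\FF(\nu)\le\frac{C(1+\rho(\mu))}n+Cn^dc_n\sigma_+(\mu).
\]
By \eqref{eq:K}, $\rho(\mu)\le\sigma_+(\mu)+(\e-1)z$. Proposition~\ref{prop:ident} completes the proof.
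\end{proof}

\end{document}
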